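\documentclass[a4paper,11pt,reqno,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\sK}{\mathsf{K}}
\newcommand*{\sF}{\mathsf{F}}
\newcommand*{\sV}{\mathsf{V}}
\newcommand*{\sP}{\mathsf{P}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cM}{\mathcal{M}}

\title[The interval of existence of Hamiltonians]%
{The interval of existence of Hamiltonians \\ arising from $L$-functions in the Selberg class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki characterized the Grand Riemann Hypothesis for a real $L$-function in the Selberg class
by a sequence of Hamiltonians that must exist on the whole half-line.
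We bound the maximal interval of existence of these Hamiltonians from both sides in terms of the zeros.
The bounds are effective and uniform, and they agree asymptotically in a wide range.
As a consequence, the half-line in the criterion can be replaced by finite intervals,
the auxiliary conditions can be dropped, and the criterion holds on the whole Selberg class.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

The Grand Riemann Hypothesis (GRH) predicts that, for $L$ in the Selberg class $\mathcal S$,
the completed function $\xi_L(s)$ vanishes only on the line $\Re(s)=1/2$.
We write ${\rm GRH}(L)$ for this assertion about a single $L$.
Following a proposal of Lagarias \cite{La06}, Suzuki \cite{Su21} translated ${\rm GRH}(L)$
into a statement about canonical systems.
The purpose of this paper is to make that translation finite and quantitative.
\medskip

We first recall his construction. Let $d$ be the degree of $L$.
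For $\omega>0$ and $\nu\in\Z_{>0}$, put
\begin{equation} \label{101}
E(z)=\xi_L(\tfrac12+\omega-iz)^\nu, \qquad \Theta(z)=\overline{E(\bar z)}/E(z).
\end{equation}
If $\nu\omega d>1$, then $\Theta(z)=\int_0^\infty K(x)e^{izx}dx$ for large $\Im(z)$, with a continuous
function $K$ supported in $[0,\infty)$.
Let $\sK[t]=\sK^{\omega,\nu}[t]$ be the operator on $L^2(-\infty,t)$ with kernel $K(x+y)$.
It involves only the gamma factor and the Dirichlet coefficients of index at most $e^{2t}$.
If $L$ belongs to the subclass $\mathcal S_\R$ of non-constant functions that are real on $\R$
together with their completions, then
\begin{equation} \label{102}
H(t)=\begin{bmatrix} m(t)^{-2} & 0\\ 0& m(t)^2\end{bmatrix}, \qquad
m(t)=\frac{\det(1+\sK[t])}{\det(1-\sK[t])}
\end{equation}
is the Hamiltonian of a canonical system, one of whose solutions recovers $E$.
It is defined on $[0,\tau)$, where $\tau\le\infty$ is the first point at which one of the determinants vanishes.
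The main result \cite[Theorem 2.4]{Su21} states that, for $L\in\mathcal S_\R$,
${\rm GRH}(L)$ holds if and only if some sequence $(\omega_n,\nu_n)$ has the following properties:
\begin{enumerate}
\item[(1-1)] $\omega_n$ decreases to $0$;
\item[(1-2)] $\nu_n\omega_nd>1$;
\item[(1-3)] $\det(1\pm\sK^{\omega_n,\nu_n}[t])\ne0$ for all $t\ge0$;
\item[(1-4)] the kernel $J(t;z,z)$ attached to the solution tends to $0$ as $t\to\infty$ for $\Im(z)>0$.
\end{enumerate}

Suzuki later showed that (1-4) is redundant \cite[Theorem 1.2]{Su22}.
For $\zeta(s)$, the papers \cite{Su20,Su22} also give a criterion with the single limiting symbol
$\exp(-2\theta\xi'/\xi)$, again on the half-line.
Non-real $L$-functions are approached in \cite{Su25} under a list of hypotheses on the operators.
In \cite{Su26a,Su26b}, a canonical system for $\zeta(s)$ is built from Weil's quadratic form
up to a critical point, which is infinite exactly when the Riemann Hypothesis holds.\footnote{A footnote
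in \cite{Su26a} reports that a proof of the Riemann Hypothesis for $\zeta(s)$ has been announced.
We do not use it. Our results concern the whole class $\mathcal S$.}
These criteria distinguish a finite interval of existence from an infinite one.
They leave open how far the Hamiltonian extends when the zeros are known up to a given height,
and what a given interval of existence says about the zeros.
For Li's criterion, the corresponding questions were studied by Brown \cite{Br05} and Paloj\"arvi \cite{Pa18}.
We know of no earlier result of this kind for $\tau$.
\medskip

Our answer is as follows.
Let $\ell(u)$ be the logarithm of the analytic conductor at height $u$ (see \eqref{201}), and put
\begin{equation} \label{103}
\kappa=\min_{\beta>1/2}\frac{\ell(\gamma)}{2\beta-1}, \qquad \ell_\ast=\min_{\beta>1/2}\ell(\gamma),
\end{equation}
where $\beta+i\gamma$ runs over the zeros of $\xi_L$. We prove that
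\begin{equation} \label{104}
(1-o(1))\,\nu\omega\,\kappa\ \le\ \tau\ \le\ (1+o(1))\bigl(\nu\omega+\tfrac12\bigr)\kappa
\end{equation}
uniformly as $\omega\kappa\to0$ and $\kappa/(\ell_\ast\log\ell_\ast)\to0$.
The last condition holds, for example, if $(2\beta-1)\log\ell(\gamma)\to\infty$ for a lowest zero with $\beta>1/2$.
Thus $\tau\sim\nu\omega\kappa$ if also $\nu\omega\to\infty$.
No hypothesis is made on the number, spacing or multiplicity of the zeros off the line.
Both inequalities come from effective implications between finite statements,
which do not presuppose that GRH fails (Theorem \ref{thm3}).

The underlying estimates also sharpen the criterion itself (Theorem \ref{thm4}).
It holds for every $L\not\equiv1$ in $\mathcal S$, without (1-2) and (1-4),
and (1-3) is needed only on finite intervals $[0,t_n]$ for which $t_n/(1+\nu_n\omega_n)$ is unbounded.

The proofs work in a class of entire functions containing all $\xi_L$.
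In that class, the condition on $t_n$ is optimal, the condition $\kappa=o(\ell_\ast\log\ell_\ast)$ cannot be relaxed,
and the number $1/2$ in \eqref{104} cannot be lowered below $1/4$.
We do not determine the best constant between $1/4$ and $1/2$.
\medskip

Each inequality has its own difficulty.
For the lower bound, $\Vert\sK[t]\Vert$ may be extremely close to $1$,
so the unknown high zeros cannot be treated as a small perturbation.
We deform a contour with a weighted cut-off, in the spirit of the multipliers of Beurling and Malliavin \cite{BM62},
so that all errors are measured in the same weighted norm as the gain.
For the upper bound, $\Theta$ has poles of order at least $\nu$, which may cluster and interfere.
We take the bounded function $S$ supplied by Sarason's theorem \cite{Sa67} and estimate the Wronskian of $S$ and $\Theta$.
As in Nevanlinna theory, this leaves only simple poles, whatever $\nu$ is.
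\medskip

Section \ref{sec2} contains the statements, and Section \ref{sec3} collects estimates used throughout.
The lower and upper bounds are proved in Sections \ref{sec4} and \ref{sec5}.
In Section \ref{sec6} we deduce \eqref{104} and the criterion.
Section \ref{sec7} gives the examples on sharpness.

\section{Main Results} \label{sec2}

\subsection{A class of entire functions}

Fix $d>0$ and $A\ge1$. We denote by $\cX(d,A)$ the class of entire functions $\xi\not\equiv0$,
each given with a number $q\ge1$, that satisfy the following conditions.
\begin{enumerate}
\item[(X1)] The order of $\xi$ is at most one, its zeros lie in $0\le\Re(s)\le1$,
and a nonzero constant multiple $\Xi(z)$ of $\xi(\frac12-iz)$ is real on $\R$.
\item[(X2)] We have $|2\Re(\xi'/\xi)(2+iu)-\ell(u)|\le A$ for all $u\in\R$, where
\begin{equation} \label{201}
\ell(u)=\log q+d\log(2+|u|).
\end{equation}
\end{enumerate}

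Let $L\in\mathcal S$, $L\not\equiv1$, and write, as in \cite[Section 2.1]{Su21},
\[
\xi_L(s)=s^{m_L}(s-1)^{m_L}Q^s\prod_j\Gamma(\lambda_js+\mu_j)\,L(s).
\]
The degree $d=2\sum_j\lambda_j$ is positive \cite{CG93}, and (X1) is standard.
Stirling's formula and the boundedness of $L'/L$ on $\Re(s)=2$ give (X2) with $q=\max(1,Q^2)$.
Hence $\xi_L\in\cX(d,A)$ for a computable $A$.
For instance, one absolute constant $A$ serves for all primitive Dirichlet $L$-functions.

At two places we mention an optional condition with an exponent $0\le\mu\le1/4$:
\begin{enumerate}
\item[(X3)] $|\xi(\frac12+iu)/\xi(\frac52+iu)|\le\exp(A-(1-\mu)\ell(u))$ for all $u\in\R$.
\end{enumerate}
For $\xi=\xi_L$, this is the bound $L(\frac12+iu)\ll e^{\mu\ell(u)}$.

Throughout the paper, implied constants depend only on $d$ and $A$ unless otherwise indicated.
In each theorem, $0<\varepsilon\le1/2$ is arbitrary, and $C\ge1$ is an effectively computable constant
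depending only on $\varepsilon$, $d$ and $A$.
Zeros of $\xi$ are written $\beta+i\gamma$.

\subsection{The operators and the number $\tau$}

Let $\xi\in\cX(d,A)$. We always assume that
\[
0<\omega\le\tfrac12,\qquad \nu\in\Z_{>0},\qquad \theta:=\nu\omega,
\]
and we define $\Theta$ by \eqref{101} with $\xi$ in place of $\xi_L$.
It is holomorphic and bounded for $\Im(z)\ge1/2$ (Lemma \ref{lem31}).
Put $(\sF f)(z)=\int f(x)e^{izx}dx$.
For $f\in L^2(-t,t)$, let $\sK[t]f$ be the restriction to $(-t,t)$ of the function whose Fourier transform
in that half-plane is $\Theta(z)(\sF f)(-z)$.
If $\theta d>1$, the operator of Section \ref{sec1} is the direct sum of this one and the zero operator on $L^2(-\infty,-t)$.
We define
\[
\tau=\tau(\xi;\omega,\nu)=\sup\{t>0 : \Vert\sK[t]\Vert<1\}.
\]
By Lemma \ref{lem33}, $\tau$ is the first $t$ for which $1$ is an eigenvalue of $\sK[t]^\ast\sK[t]$.
For $\theta d>1$ it is therefore the first zero of $\det(1-\sK[t]^\ast\sK[t])$.
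If moreover $\xi=\xi_L$ with $L\in\mathcal S_\R$, then $\sK[t]$ is self-adjoint,
and $\tau$ is the number attached to \eqref{102}.

\subsection{Lower and upper bounds for $\tau$}

\begin{theorem} \label{thm1}
Let $\xi\in\cX(d,A)$ and $T\ge0$. Suppose that $\ell(T)\ge e^C$ and that all zeros with $|\gamma|<T$
lie on the critical line. Put $\Delta=2\omega+C/\log\ell(T)$. Then
\begin{equation} \label{202}
\tau>(1-\varepsilon)\,\theta\,\min\left\{\frac{\ell(T)}{\Delta},\
\inf_{\beta>1/2}\frac{\ell(\gamma)}{2\beta-1+\Delta}\right\}
\end{equation}
and
\begin{equation} \label{203}
\tau>\tfrac1{13}\log\ell(T).
\end{equation}
\end{theorem}

In particular, ${\rm GRH}(L)$ up to height $T$ implies
$\tau\ge(1-o(1))\,\theta d\,(1+2\omega)^{-1}\log T$, uniformly in $\omega$ and $\nu$.
The bound \eqref{203} is of interest when $\theta$ is small.

\begin{theorem} \label{thm2}
Let $\beta+i\gamma$ be a zero of $\xi\in\cX(d,A)$ with $b:=2\beta-1>0$, and put
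\[
\cL=\min\left\{\ell(\gamma)+e^{C/b},\ \frac Cb\Bigl(\ell(\gamma)+\log\frac1b\Bigr)\right\}.
\]
If $C\omega\cL\le b$, then for every $\nu$ we have
\begin{equation} \label{204}
\tau\le\bigl(\theta+2\mu+\varepsilon(1+\theta)\bigr)\frac{\cL}{b}
\end{equation}
with $\mu=b/4$. If $\xi$ satisfies {\rm (X3)}, then \eqref{204} also holds with the exponent $\mu$ of {\rm (X3)}.
\end{theorem}

\subsection{Zero-free regions and the asymptotic formula}

The two bounds fit together as follows.

\begin{theorem} \label{thm3}
Let $\xi\in\cX(d,A)$. In {\rm (1)} and {\rm (2)}, let $k\ge e^C$ and $\omega\le1/(Ck)$.
\begin{enumerate}
\item Suppose that every zero satisfies $2\beta-1\le\ell(\gamma)/k$, and that
$\beta=1/2$ whenever $\ell(\gamma)/k<C/\log k$. Then $\tau\ge(1-\varepsilon)\theta k$.
\item If $\tau\ge(1+\varepsilon)(\theta+\frac12)k$, then every zero satisfies
\[
2\beta-1<\max\{\ell(\gamma)/k,\ C/\log k\}.
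\]
\item Suppose that $\xi$ has a zero off the critical line, and define $\kappa$ and $\ell_\ast$ by \eqref{103}.
If $\kappa\le C^{-1}\ell_\ast\log\ell_\ast$ and $\omega\le1/(C\kappa)$, then
\begin{equation} \label{205}
(1-\varepsilon)\,\theta\kappa\le\tau\le(1+\varepsilon)\bigl(\theta+\tfrac12\bigr)\kappa.
\end{equation}
\end{enumerate}
Under {\rm (X3)}, the factor $\theta+\frac12$ in {\rm (2)} and {\rm (3)} may be replaced by $\theta+2\mu+\varepsilon$.
\end{theorem}

The conditions on the zeros in (1) and (2) are automatic when $\ell(\gamma)>k$,
so they concern finitely many zeros.
In a family that satisfies the Lindel\"of Hypothesis uniformly,
(3) gives $\tau\sim\theta\kappa$ for fixed $\theta$ as well.

\subsection{Equivalent condition for GRH}

\begin{theorem} \label{thm4}
Let $(\omega_n,\nu_n,t_n)$ be a sequence in $(0,\frac12]\times\Z_{>0}\times\R_{>0}$ with $\omega_n\to0$, and put
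$R=\sup_n t_n/(1+\nu_n\omega_n)$. Consider the condition
\begin{equation} \label{206}
1-\sK^{\omega_n,\nu_n}[t]^\ast\,\sK^{\omega_n,\nu_n}[t]\ \text{ is invertible for all $n$ and all $0<t\le t_n$.}
\end{equation}
\begin{enumerate}
\item If $R=\infty$, then for every $L\in\mathcal S$ with $L\not\equiv1$, ${\rm GRH}(L)$ is equivalent to \eqref{206}.
The same holds for every $\xi\in\cX(d,A)$.
\item If $R<\infty$, there is an effectively computable $T=T(R,d,A)$ such that \eqref{206} holds for every
$\xi\in\cX(d,A)$ whose zeros with $|\gamma|<T$ lie on the critical line.
Moreover, \eqref{206} holds for the completion of
\begin{equation} \label{207}
\zeta(s)(1-X^{\beta-s})(1-X^{1-\beta-s}), \qquad \tfrac12<\beta<1,
\end{equation}
for every sufficiently large prime $X$, although this function vanishes at $s=\beta$.
\end{enumerate}
\end{theorem}

For $L\in\mathcal S_\R$ and under (1-2), condition \eqref{206} says that
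$\det(1\pm\sK^{\omega_n,\nu_n}[t])\ne0$ on $[0,t_n]$.
The series \eqref{207} satisfies all axioms of $\mathcal S$ except the bound on the coefficients of its logarithm.

\section{Auxiliary results} \label{sec3}

From now on we write $z=u+iy$, and $\alpha$ runs over the zeros of $\Xi$, with multiplicity.
They are symmetric about $\R$ and satisfy $|\Im\alpha|\le1/2$.
The zero $\beta+i\gamma$ corresponds to $\alpha=-\gamma+i(\beta-\frac12)$.
A constant factor of modulus one does not affect $\Vert\sK[t]\Vert$, so we may assume that
\[
\Theta(z)=\bigl(\Xi(z-i\omega)/\Xi(z+i\omega)\bigr)^\nu.
\]
In particular $|\Theta|=1$ on $\R$. We shall often use $\ell(u)\gg1$ and
\begin{equation} \label{300}
|\ell(x)-\ell(u)|\le d\log(1+|x-u|).
\end{equation}

\subsection{Analytic properties of $\Xi$ and $\Theta$}

Put $p(z)=2\partial_y\log|\Xi(z)|=\Re(2i\,\Xi'/\Xi)(z)$. Hadamard's factorization and (X1) give
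\begin{equation} \label{301}
p(z)=2\sum_\alpha\frac{y-\Im\alpha}{|z-\alpha|^2}, \qquad
\Bigl(\frac{\Xi'}{\Xi}\Bigr)'(z)=-\sum_\alpha\frac1{(z-\alpha)^2},
\end{equation}
\begin{equation} \label{302}
\left|\frac{\Xi(z_1)}{\Xi(z_2)}\right|=\prod_\alpha\left|\frac{z_1-\alpha}{z_2-\alpha}\right|
\qquad\text{if } \Re z_1=\Re z_2.
\end{equation}
Condition (X2) reads $|p(u+\frac32i)-\ell(u)|\le A$.
Since $|\Xi|$ is even in $y$, for $y\ge0$ we have
\begin{equation} \label{303}
\log|\Theta(z)|=-\frac\nu2\int_{|y-\omega|}^{y+\omega}p(u+ix)\,dx, \qquad
\left|\frac{\Theta'}{\Theta}(z)\right|\le2\theta\max_{|x|\le\omega}\left|\Bigl(\frac{\Xi'}{\Xi}\Bigr)'(z+ix)\right|,
\end{equation}
provided the segments involved contain no zero.

\begin{lemma} \label{lem31}
Put $N(u)=\sum_\alpha(1+(u-\Re\alpha)^2)^{-1}$.
\begin{enumerate}
\item $N(u)\asymp\ell(u)$, and $p(z)\asymp\ell(u)$ for $3/2\le y\le4$.
\item $p(z)=\ell(u)+O(\log(1+y))$ for $y\ge3/2$.
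\item $\Theta$ is holomorphic and $|\Theta|\le1$ for $y\ge1/2$.
\item $\Theta'/\Theta\ll\theta\ell(u)$ for $y\ge2$, and $\Theta'/\Theta\ll\theta$ for $3\le y\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{301}, $p(z)\asymp N(u)$ for $3/2\le y\le4$. Hence (X2) gives $N(u)\ll\ell(u)$,
and also $N(u)\gg\ell(u)$ if $\ell(u)\ge2A$.
If $\ell(u)<2A$, then $|u|\le u_1:=e^{2A/d}$, so $N(u)\gg N(u_1)\gg1$. This proves (1).

For $y>3/2$, each term in the series for $p$ is the Poisson integral of its positive values on $y=3/2$.
So is $p$, and (2) follows from (X2) and \eqref{300}.
Assertion (3) follows from \eqref{302}, since $|z-i\omega-\alpha|\le|z+i\omega-\alpha|$ when $y\ge\Im\alpha$.

Finally, $(\Xi'/\Xi)'\ll N(u)$ for $y\ge3/2$ by \eqref{301}.
Also $2|(\Xi'/\Xi)'|=|\nabla p|\ll1$ for $2\le y\le7$, by (2) and the gradient estimate for harmonic functions.
Now (4) follows from \eqref{303}.
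\end{proof}

The next lemma is a local form of Littlewood's deduction of the Lindel\"of Hypothesis from the Riemann Hypothesis
\cite[\S14.2]{Ti86}.

\begin{lemma} \label{lem32}
Let $0\le h\le1$ and $u_0\in\R$. Suppose that $\Im\alpha\le h$ whenever $|\Re\alpha-u_0|\le2$.
\begin{enumerate}
\item $p(z)\ge0$ for $|u-u_0|\le1$ and $y>h$. If $h=0$, then $p(u_0+iy)/y$ is non-increasing for $y>0$.
\item For $0<\eta<1$ there is an effective constant $C_\eta$, depending only on $\eta,d,A$, such that
for every $\lambda\ge\max\{\ell(u_0),C_\eta\}$ we have
\[
|p(u_0+iy)-\ell(u_0)|\le\eta\lambda \qquad\text{if}\quad h+C_\eta/\log\lambda\le y\le4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Real zeros, and zeros with $|\Re\alpha-u_0|\le2$, contribute positive terms to $p(z)$.
The others form pairs $u+x\pm ic$ with $|x|\ge1$ and $0<c\le1/2$. Such a pair contributes
\[
\frac{4yY}{Y^2+4x^2c^2}, \qquad Y=x^2+y^2-c^2>0.
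\]
If $u=u_0$, then $|x|\ge2$ and $Y\ge2|x|c$, so $Y/(Y^2+4x^2c^2)$ decreases in $y$.
If $h=0$, all remaining zeros are real, and their contributions to $p/y$ decrease as well.

(2) By Lemma \ref{lem31}(2), we may assume $y<2$.
On the rectangle $|u-u_0|\le1$, $h<y\le2$, let $g$ be the holomorphic function with
$\Re g=p-\ell(u_0)$ and $\Im g(u_0+2i)=0$.
Then $\Re g\ge-\lambda$ by (1), and $g\ll1$ on the top side, because $\nabla p\ll1$ there.
Thus $\phi=g/(g+2\lambda)$ satisfies $|\phi|\le1$ on the rectangle,
and $|\phi|\le\lambda^{-1/2}$ on the top side if $C_\eta$ is large. By the maximum principle,
\[
\log|\phi(z)|\le-\frac{\log\lambda}{2}\,\cos\frac{\pi(u-u_0)}2\cdot\frac{\sinh(\pi(y-h)/2)}{\sinh(\pi(2-h)/2)}.
\]
Hence $|\phi(u_0+iy)|\le\lambda^{-(y-h)/16}\le e^{-C_\eta/16}$.
Since $g=2\lambda\phi/(1-\phi)$, the assertion follows.
\end{proof}

\subsection{The operators $\sK[t]$}

Fix $t>0$. Let $\Psi$ be bounded and holomorphic in some half-plane $y>c$.
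For $f\in L^2(0,2t)$, let $\sV_\Psi f$ be the restriction to $(0,2t)$ of the function with Fourier transform $\Psi\,\sF f$.
By the Paley--Wiener theorem, multiplication by $\Psi$ preserves vanishing on $(-\infty,2t)$.
So $\Psi\mapsto\sV_\Psi$ is an algebra homomorphism.
Clearly $\Vert\sV_\Psi\Vert\le\Vert\Psi\Vert_\infty$ for $\Psi\in H^\infty(\C_+)$,
where $\C_+$ is the upper half-plane.

We use Sarason's theorem \cite[Theorem 1]{Sa67} for the inner function $e^{2itz}$.
It states that a bounded operator on $L^2(0,2t)$ commuting with $\sV_{(z-i)/(z+i)}$
equals $\sV_S$ for some $S\in H^\infty(\C_+)$ with $\Vert S\Vert_\infty=\Vert\sV_S\Vert$.

\begin{lemma} \label{lem33}
The operator $\sK[t]$ is compact, and $\Vert\sK[t]\Vert=\Vert\sV_\Theta\Vert$.
This norm is continuous and non-decreasing in $t$, and it tends to $0$ as $t\to0$. Moreover:
\begin{enumerate}
\item $\tau(\xi;\omega,j\nu)\ge\tau(\xi;\omega,\nu)$ for every $j\in\Z_{>0}$.
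\item If $t\le\tau$, there is a holomorphic function $S$ on $\C_+$ such that $|S|\le1$ and
\begin{equation} \label{304}
|S(z)-\Theta(z)|\le2e^{t-2ty} \qquad (y\ge1/2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\sK[t]f)(x)=(\sV_\Theta f_1)(x+t)$ with $f_1(x)=f(t-x)$, so the norms agree.
Up to conjugation by $e^{3x}$, $\sV_\Theta$ is the compression to $(0,2t)$ of the Fourier multiplier $\Theta(u+3i)$.
This tends to $0$ as $|u|\to\infty$, by \eqref{303} and Lemma \ref{lem31}.
Truncating the multiplier, we obtain $\sV_\Theta$ as a norm limit of Hilbert--Schmidt operators.
For $t\le t'$, $\sK[t]$ is the compression of the compact operator $\sK[t']$ to $L^2(-t,t)$.
This gives the assertions on the norm. Assertion (1) follows from $\sV_{\Theta^j}=\sV_\Theta^j$.

If $t\le\tau$, then $\sV_\Theta=\sV_S$ with $|S|\le1$ by Sarason's theorem.
Applying both operators to $e^{-x}$, we see that $(S-\Theta)/(1-iz)$
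is the Fourier transform of a function vanishing on $(-\infty,2t)$.
Hence $e^{-2itz}(S-\Theta)/(1-iz)$ belongs to $H^2$ of the half-plane $y>1/2$.
So $e^{-2itz}(S-\Theta)$ belongs to the Smirnov class there.
It is bounded by $2e^t$ on the boundary, and therefore throughout the half-plane.
\end{proof}

\section{Proof of Theorem \ref{thm1}} \label{sec4}

We denote by $\sP f$ the Poisson integral in $\C_+$ of a bounded continuous function $f$ on $\R$.

\subsection{A sufficient condition for $\Vert\sK[t]\Vert<1$}

In \cite[Proposition 4.2]{Su21}, small $t$ is handled by bounding $|\Theta|e^{2ty}$ on one horizontal line.
The following lemma adds a weight, which allows us to use the absence of poles below part of the contour.

\begin{lemma} \label{lem41}
There is an absolute constant $c_0>0$ with the following property.
Let $\Gamma$ be the graph of a function $\R\to(0,3]$ with Lipschitz constant $\Lambda$.
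Let $a\in C^2(\R)$ be nonnegative and supported in a compact interval $I$ (empty if $a=0$),
and let $\Omega$ be the closed region between $I$ and $\Gamma$.
Suppose that $\Theta$ has no pole in $\Omega$ and is bounded on and above $\Gamma$.
Let $\Theta_0$ be bounded and holomorphic on $y\ge0$, and let $w$ be a continuous function with
$\inf w>0$ and $w\le1-|\Theta_0|$ on $\R$. Put
\[
\Phi(z)=|\Theta(z)-\Theta_0(z)|\exp\bigl(2ty-a(u)+(\sP a)(z)-(\sP\log w)(z)\bigr).
\]
If
\begin{equation} \label{401}
(1+\Lambda)\sup_\Gamma\Phi+\sup_\Omega\,y|a''(u)|\Phi(z)\le c_0,
\end{equation}
then $\Vert\sK[t]\Vert<1$, that is, $\tau>t$.
\end{lemma}

\begin{proof}
Take nonzero $f,g\in L^2(-t,t)$, and put $G(z)=(\sF f)(-z)(\sF g)(-z)$.
This entire function tends to $0$ as $|u|\to\infty$, uniformly in horizontal strips.
Also $e^{2itz}G\in H^1(\C_+)$ and $\Vert G\Vert_1\le2\pi\Vert f\Vert\,\Vert g\Vert$.
By Parseval's formula and a shift of the contour,
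\[
2\pi\int_{-t}^t(\sK[t]f)(x)g(x)\,dx=\int_\Gamma\Theta G\,dz.
\]
Let $\chi(z)=\exp(-a(u)-iya'(u))$, an almost analytic extension of $e^{-a}$.
Then $|\chi(z)|=e^{-a(u)}$ and $\bar\partial\chi=-\frac i2ya''\chi$.
We split
\[
\Theta=\Theta_0+(1-\chi)(\Theta-\Theta_0)+\chi(\Theta-\Theta_0).
\]
We move the first part to $\R$ by Cauchy's theorem.
The second part vanishes for $u\notin I$, and we move it by Green's formula on $\Omega$. The result is
\begin{equation} \label{402}
\begin{aligned}
\int_\Gamma\Theta G\,dz&=\int_\R\bigl((1-\chi)\Theta+\chi\Theta_0\bigr)G\,du\\
&\quad+\int_\Gamma\chi(\Theta-\Theta_0)G\,dz+\iint_\Omega ya''\chi(\Theta-\Theta_0)G\,du\,dy.
\end{aligned}
\end{equation}

Let $F\in H^1(\C_+)$ be the product of $e^{2itz}G$ and the outer function with modulus $e^{-a}w$ on $\R$.
Since $0<\chi\le1$ and $|\Theta|=1$ on $\R$, the first integral on the right of \eqref{402} has modulus at most
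$\Vert G\Vert_1-\Vert F\Vert_1$.
In the other two, $|\chi(\Theta-\Theta_0)G|=\Phi|F|$.
The Hardy--Littlewood maximal theorem \cite[Chapter II, Theorem 3.1]{Ga07} bounds
$\int\sup_{y>0}|F(u+iy)|\,du$ by an absolute constant times $\Vert F\Vert_1$.
So for small $c_0$, \eqref{401} bounds these two integrals together by $\frac12\Vert F\Vert_1$.

Since $F\not\equiv0$, we obtain $|\int(\sK[t]f)g\,dx|<\Vert f\Vert\,\Vert g\Vert$.
A compact operator attains its norm, so $\Vert\sK[t]\Vert<1$.
\end{proof}

For $T\ge0$, put
\[
\ell_0=\ell(T), \qquad \lambda(u)=\max\{\ell(u),\ell_0\}.
\]
The next lemma provides a weight that makes up the deficit $\lambda(u)-\ell(u)$ at low heights.

\begin{lemma} \label{lem42}
There is a nonnegative $a_T\in C^2(\R)$, vanishing for $|u|\ge T-3$, such that $a_T''\ll1$ and
\[
a_T(u)-(\sP a_T)(z)\ge y\bigl(\lambda(u)-\ell(u)-O(1)\bigr) \qquad (u\in\R,\ 0<y\le3).
\]
\end{lemma}

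\begin{proof}
We have $\lambda(u)-\ell(u)=d\log^+\frac{2+T}{2+|u|}$, so we may take $a_T=0$ if $T<6$.
Otherwise, fix $\phi\in C_c^\infty(-1,1)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$, and put
\[
a_T(u)=3d\int_1^{T/2}\phi(u/r)\,dr.
\]
The support is as required, and $a_T''\ll\int_1^\infty r^{-2}dr$. By scaling,
\[
a_T(u)-(\sP a_T)(z)=3dy\int_1^{T/2}\psi(z/r)\,\frac{dr}r, \qquad
\psi(z)=\frac1\pi\int_\R\frac{\phi(u)-\phi(x)}{|z-x|^2}\,dx.
\]
We have $\psi(z)\ll(1+|u|)^{-2}$. This is immediate for $|u|\ge2$,
and for $|u|\le2$ it follows by symmetrizing in $x-u$.
So the range $r\le2|u|+6$ contributes $O(1)$ to the integral over $r$.
For $r\ge2|u|+6$ we have $|z/r|\le1/2$, and hence
\[
\psi(z/r)\ge\frac1\pi\int_{|x|\ge1}\frac{dx}{(|x|+\frac12)^2}=\frac4{3\pi}>\frac13.
\]
Integration over this range proves the lemma.
\end{proof}

We now assume the hypotheses of Theorem \ref{thm1}.
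Put $\eta=\varepsilon/3$, and let $C\ge4C_\eta$ be large in terms of $\eta,d,A$.
Let $k$ be the minimum in \eqref{202}. Since $\Delta\le2$, we have
\begin{equation} \label{403}
\ell_0/3\le k\le\ell_0/\Delta\le C^{-1}\ell_0\log\ell_0.
\end{equation}
In both applications of Lemma \ref{lem41} below, $I=[3-T,T-3]$ if $T\ge6$, and $I$ is empty otherwise.
Then $\Theta$ has no pole in $\Omega$, because its poles are among the points $\alpha-i\omega$.

\subsection{Proof of \eqref{202} for $\theta\ell_0\ge C/13$} \label{sec42}

Put
\[
\delta=\frac{C_\eta}{\log\ell_0}, \qquad v(u)=\frac{\lambda(u)}{2k}, \qquad v_0=\frac{\ell_0}{2k},
\]
and let $\Gamma$ be the graph of $\min\{v,3\}$.
By \eqref{403}, $\omega+2\delta\le\Delta/2\le v_0\le3/2$ and $|v'|\le d/\ell_0\le\delta/2\le1/8$.
By the definition of $k$, every zero satisfies $\Im\alpha+\Delta/2\le v(\Re\alpha)$.
Hence the zeros with $|\Re\alpha-u|\le2$ satisfy
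\[
\Im\alpha\le h(u):=\min\{\tfrac12,\ v(u)-\omega-\delta\}.
\]
On and above $\Gamma$ we have $y-\omega\ge h(u)+\delta$.
By Lemma \ref{lem32} with $\lambda=\lambda(u)$, and by \eqref{303}, it follows that $|\Theta|\le1$ there and that
\begin{equation} \label{404}
-\log|\Theta(z)|\ge\frac{\theta y}{v(u)}\bigl(\ell(u)-\eta\lambda(u)\bigr)_+
\end{equation}
on $\Gamma$, where $x_+=\max\{x,0\}$.

The inequality \eqref{404} also holds in $\Omega$.
Indeed, for $u\in I$ we have $v(u)=v_0$, and Lemma \ref{lem32} applies with $h=0$. It gives
\[
p(u+ix)\ge(\ell(u)-\eta\ell_0)_+\min\{1,x/\delta\} \qquad (0<x\le4).
\]
The function $y\mapsto(2\omega)^{-1}\int_{|y-\omega|}^{y+\omega}\min\{1,x/\delta\}\,dx$ is concave for $y\ge0$,
since its derivative is proportional to the length of $[y-\omega,y+\omega]\cap[-\delta,\delta]$.
It equals $0$ at $y=0$ and $1$ at $y=v_0$, so it is at least $y/v_0$ in between.
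Now \eqref{303} and continuity give \eqref{404}.

We apply Lemma \ref{lem41} with
\[
\Theta_0=0,\qquad w=1,\qquad a=\theta a_T/v_0,\qquad t=(1-3\eta)\theta k.
\]
Note that $v(u)=v_0$ wherever $\lambda(u)\ne\ell(u)$. So \eqref{404} and Lemma \ref{lem42} give, on $\Gamma\cup\Omega$,
\[
\begin{aligned}
\log\Phi(z)&\le2ty-(1-\eta)\frac{\theta y\lambda(u)}{v(u)}+O\Bigl(\frac{\theta y}{v_0}\Bigr)\\
&=-\frac{\theta y}{v_0}\bigl(2\eta\ell_0-O(1)\bigr)\le-\eta\ell_0\frac{\theta y}{v_0}.
\end{aligned}
\]
On $\Gamma$ we have $y\ge v_0$, hence $\Phi\le e^{-\eta C/13}$.
In $\Omega$ we have $y|a''|\Phi\ll(\theta y/v_0)\Phi\le(\eta\ell_0)^{-1}$.
Thus \eqref{401} holds for large $C$, and $\tau>(1-\varepsilon)\theta k$.

\subsection{Proof of \eqref{203} for $\theta\le\ell_0^{-1/2}$} \label{sec43}

Let $\Gamma$ be the line $y=3$, and put
\[
\Theta_0(z)=\Theta(z+3i), \quad w(u)=c\min\{1,\theta\ell(u)\}, \quad
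a=\ell_0^{-1/2}a_T, \quad t=\tfrac1{13}\log\ell_0.
\]
By \eqref{303} and Lemma \ref{lem31}(1), $w\le1-|\Theta_0|$ on $\R$ for a suitable $c=c(d,A)>0$.
By \eqref{300}, $|\log w(x)-\log w(u)|\ll\log(1+|x-u|)$.
So $(\sP\log w)(z)=\log w(u)+O(1)$ for $y\le3$, and Lemma \ref{lem42} yields
\begin{equation} \label{405}
\Phi(z)\ll e^{6t}\,\frac{|\Theta(z)-\Theta_0(z)|}{w(u)}\exp\bigl(-y\,\ell_0^{-1/2}(\lambda(u)-\ell(u))\bigr).
\end{equation}

On $\Gamma$, Lemma \ref{lem31} gives $\Theta-\Theta_0\ll\theta$.
So the quotient in \eqref{405} is $\ll\max\{\theta,1/\ell(u)\}$.
If $\ell(u)\ge\ell_0/2$, this is $\ll\ell_0^{-1/2}$.
Otherwise it is $\ll1$, and the last factor of \eqref{405} is at most $\exp(-\ell_0^{1/2})$.
Hence $\Phi\ll e^{6t}\ell_0^{-1/2}$ on $\Gamma$.

Let $u\in I$. Then $|\Theta(z)|\le1$ for all $y\ge0$, by Lemma \ref{lem32}(1) and \eqref{303}.
Also $\Theta'/\Theta\ll\theta\ell(u)/y^2$ for $2\omega\le y\le6$, by \eqref{301}, \eqref{303} and Lemma \ref{lem31}(1).
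Integration gives $\Theta-\Theta_0\ll\theta\ell(u)/y$ for $2\omega\le y\le3$.
The same bound is trivial for $y<2\omega$, because then $\theta/y>1/2$.
Since also $|\Theta-\Theta_0|\le2$, we get $\Theta-\Theta_0\ll w(u)/y$ in $\Omega$.
Hence $y|a''|\Phi\ll e^{6t}\ell_0^{-1/2}$ in $\Omega$.

As $e^{6t}\ell_0^{-1/2}=\ell_0^{-1/26}$, \eqref{401} holds for large $C$, and $\tau>t$.

\subsection{The remaining ranges}

If $\theta\ell_0<C/13$, then $\theta\le\ell_0^{-1/2}$, and $\theta k\le\frac1{13}\log\ell_0$ by \eqref{403}.
So \eqref{202} follows from Section \ref{sec43}.
If $\theta>\ell_0^{-1/2}$, then Section \ref{sec42} applies and gives $\tau>\ell_0^{1/2}/6$, which implies \eqref{203}.
\hfill$\Box$

\section{Proof of Theorem \ref{thm2}} \label{sec5}

\subsection{A minimum modulus estimate}

We need a variant of the classical minimum modulus theorems of Cartan and Beurling,
in which the radius is taken from a prescribed set.

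\begin{lemma} \label{lem51}
Let $F$ be holomorphic in the unit disc with $|F|\le1$ and $F(0)\ne0$.
Let $0<r\le1/16$, and let $\mathcal E\subset[r,2r]$ have measure at least $r/2$.
Then there is $\varrho\in\mathcal E$ such that
\[
\min_{|z|=\varrho}\log|F(z)|\ge\Bigl(1+\frac{c_1}{\log(1/r)}\Bigr)\log|F(0)|,
\]
where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_n$ be the zeros of $F$ in $|z|\le\sqrt r$, and write
$F=F_1\prod_j(z-a_j)/(1-\bar a_jz)$.
Then $|F_1|\le1$ and $n\le-2\log|F(0)|/\log(1/r)$.
Let $|z|=\varrho\le2r$. Harnack's inequality gives $\log|F_1(z)|\ge(1+O(\sqrt r))\log|F_1(0)|$. Further,
\[
\log\left|\frac{z-a_j}{1-\bar a_jz}\right|\ge\log\frac{|\varrho-|a_j||}{2}
\ge\log|a_j|-\log\Bigl(2+\frac{4r}{|\varrho-|a_j||}\Bigr).
\]
The mean of the last logarithm over $\varrho\in\mathcal E$ is $O(1)$.
So for some $\varrho\in\mathcal E$ the sum of these logarithms over $j$ is $O(n)$.
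Adding the inequalities proves the lemma.
\end{proof}

\subsection{Choice of a zero}

We may assume that $\theta\ge\varepsilon$.
Indeed, if $\theta<\varepsilon$, replace $\nu$ by a multiple for which $\varepsilon\le\theta<2\varepsilon$.
Lemma \ref{lem33}(1) then gives \eqref{204} for the original $\nu$ with $4\varepsilon$ in place of $\varepsilon$,
which suffices.

Let $\eta>0$ be small in terms of $\varepsilon,d,A$, and then let $C$ be large in terms of $\eta,\varepsilon,d,A$.
Implied constants do not depend on $\eta$ or $C$. Write
\[
\ell=\ell(\gamma), \qquad \cM=(1+\theta)\cL.
\]
Both expressions in the definition of $\cL$ satisfy $\cL\ge\ell$ and $\cL\gg C/b$.

Start from the zero $-\gamma+ib/2$ of $\Xi$.
As long as possible, replace the current zero $\alpha$ by a zero $\alpha'$ with
$|\Re\alpha'-\Re\alpha|\le4/\eta$ and $\Im\alpha'>(1+\eta)\Im\alpha$.
After at most $1/(\eta b)$ steps we reach a zero $\alpha_0=u_0+ih$ with $b/2\le h\le1/2$ and
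$|u_0+\gamma|\le4/(\eta^2b)$, such that
\begin{equation} \label{501}
\Im\alpha\le(1+\eta)h \qquad\text{whenever } |\Re\alpha-u_0|\le4/\eta.
\end{equation}
By \eqref{300}, $|\ell(u)-\ell|\le\eta\cL$ for $|u-u_0|\le4/\eta$.
The hypothesis on $\omega$ gives
\begin{equation} \label{502}
\omega\le\frac{2h}{C\cL}\le\frac{\eta h}2.
\end{equation}

Put $h_1=(1+2\eta)h$. We claim that
\begin{equation} \label{503}
p(z)=\ell+O(\eta\cL(1+y)) \qquad (|u-u_0|\le3/\eta,\ y\ge h_1).
\end{equation}
For $y\ge4$, this follows from Lemma \ref{lem31}(2). Let $y\le4$.
If $\cL=\ell+e^{C/b}$, apply Lemma \ref{lem32}(2) with $(1+\eta)h$ in place of $h$ and with $\lambda=2\cL$,
noting that $C_\eta/\log\lambda\le C_\eta b/C\le\eta h$.
In the other case, use that $|z-\alpha|\ge\eta h$ for all zeros, by \eqref{501}.
Then \eqref{301} and Lemma \ref{lem31}(1) give
\[
|p(z)|+\ell\ll\frac{\ell+\log(1/(\eta b))}{\eta b}\le\eta\cL.
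\]
This proves \eqref{503}.

Let $\mu_0=h/2$ for the first assertion of the theorem, and let $\mu_0$ be the exponent in (X3) for the second.
Define $t$ by
\begin{equation} \label{504}
2th=(\theta+2\mu_0)\ell+\varepsilon\cM.
\end{equation}
Since $2h\ge b$, in both cases $t$ is at most the right-hand side of \eqref{204}.
We suppose that $t\le\tau$ and derive a contradiction. Let $S$ be the function of Lemma \ref{lem33}(2).

\subsection{A bounded function vanishing at the zeros}

Put $B(z)=\Xi(z)/\Xi(z+2i)$.
For $y\ge-1$ we have $|z-\bar\alpha|\le|z+2i-\alpha|$.
So $B$ is holomorphic there, and $|B|\le1$ by \eqref{302}.
For $|u-u_0|\le3/\eta$, integration of \eqref{503} from $|y|$ to $y+2$ gives
\begin{equation} \label{505}
\log|B(z)|=\begin{cases}
-\ell+O(\eta\cL(1+y)) & \text{if } y\ge h_1,\\
-(1-h)\ell+O(\eta\cL) & \text{if } y=-h_1.
\end{cases}
\end{equation}
We deduce that
\begin{equation} \label{506}
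\log|B(z)|\le-(1-\mu_0)\ell+O(\eta\cL) \qquad (|u-u_0|\le2/\eta,\ 0<y\le3\eta h).
\end{equation}
For $\mu_0=h/2$, use the subharmonic function $\log|B|\le0$ in the strip $|y|<h_1$.
Seen from the point $z$, each of the two boundary segments $|u-u_0|\le3/\eta$ has harmonic measure $\frac12+O(\eta)$,
so \eqref{505} gives \eqref{506}.
Under (X3), use $\C_+$ instead. The real segment $|u-u_0|\le3/\eta$ has harmonic measure $1-O(\eta)$,
and $\log|B(u)|\le A-(1-\mu_0)\ell(u)$ on it.

\subsection{The Wronskian}

Put $B_\pm(z)=B(z\pm i\omega)$ and
\[
W=B_+B_-\Bigl(S'-\frac{\Theta'}{\Theta}S\Bigr)=B_+B_-\,\Theta\cdot(S/\Theta)'.
\]
Since $\Theta(z)=(B_-/B_+)^\nu\,\Theta(z+2i)$, we have
\[
W=B_+B_-S'-\nu(B_-'B_+-B_+'B_-)S-B_+B_-S\,\frac{\Theta'}{\Theta}(z+2i).
\]
Thus $W$ is holomorphic in $\C_+$. For $y\ge2\eta h$, put $B_\ast(z)=\max_{|\zeta-z|\le\eta h}|B(\zeta)|$.
Cauchy's estimates and \eqref{502} give $|S'|\le(\eta h)^{-1}$ and
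$B_-'B_+-B_+'B_-\ll\omega(\eta h)^{-2}B_\ast^2$. Together with Lemma \ref{lem31}(4), this shows that
\begin{equation} \label{507}
W(z)\ll(\eta h)^{-2}(1+\theta)\,\ell(u)\,B_\ast(z)^2 \qquad (y\ge2\eta h).
\end{equation}
The definition of $W$ is unchanged if $S$ is replaced by $S-\Theta$.
Hence \eqref{304}, Cauchy's estimate and Lemma \ref{lem31}(4) show that $|W(z)|e^{2ty}/\ell(u)$ is bounded for $y\ge2$.
Since $\ell(u)\ll\cL|z-u_0+i|$, the function
\[
W_1(z)=\frac{W(z)\,e^{-2it(z-2i\eta h)}}{z-u_0+i}
\]
is bounded and holomorphic on $y\ge2\eta h$.

For large $C$ we have $\log((\eta h)^{-2}\cM)\ll\eta\cM$.
By \eqref{507}, $\log|W_1|\le O(\eta\cM)$ on the line $y=2\eta h$.
By \eqref{506}, this improves to $-(2-2\mu_0)\ell+O(\eta\cM)$ on the segment $|u-u_0|\le1/\eta$ of that line.
Seen from a point with $|u-u_0|\le1$, the segment has harmonic measure $1-O(\eta y)$. Therefore
\[
\log|W(z)|\le-2t(y-2\eta h)-(2-2\mu_0)\ell+O(\eta\cM(1+y))
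\]
at such points. Inserting \eqref{504}, we obtain
\begin{equation} \label{508}
\log|W(z)|\le-(\theta+2)\ell-(\varepsilon-O(\eta))\frac{\cM y}h
\qquad (|u-u_0|\le1,\ y\ge(1-7\eta)h).
\end{equation}

\subsection{Completion of the proof}

Put $z_1=u_0+i(1+3\eta)h$. On the vertical ray from $z_1$ upwards we have $y-\omega\ge h_1$.
There \eqref{303}, \eqref{503} and \eqref{505} give
\[
\log|\Theta|=-\theta\ell+O(\eta\cM y/h), \qquad \log|B_+B_-|=-2\ell+O(\eta\cM y/h).
\]
By \eqref{508}, $|(S/\Theta)'|\le\exp(-\varepsilon\cM y/(2h))$ on the ray.
Also $S/\Theta\to1$ along the ray, by \eqref{304} and the inequality $2t\ge\varepsilon\cM/h$.
Integrating, we get $|S(z_1)/\Theta(z_1)-1|\le1/2$.
So the function $F=SB_+B_-$, which satisfies $|F|\le1$ in $\C_+$, has
\[
\log|F(z_1)|\ge-(\theta+2)\ell-O(\eta\cM).
\]

Let $\mathcal E$ be the set of $\varrho\in[5\eta,10\eta]$ for which the circle $|z-z_1|=\varrho h$
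has distance greater than $\omega$ from every zero of $\Xi$.
There are $O(\cL)$ zeros within distance $1$ of $z_1$, by Lemma \ref{lem31}(1).
By \eqref{502}, the excluded values of $\varrho$ have measure $\ll\omega\cL/h\ll1/C$.
So Lemma \ref{lem51} applies to $\zeta\mapsto F(z_1+h\zeta)$ with $r=5\eta$.
It gives $\varrho\in\mathcal E$ such that
\[
\log|F|\ge-(\theta+2)\ell-O\bigl(\cM/\log(1/\eta)\bigr)
\]
on the circle $\mathcal C:|z-z_1|=\varrho h$.
This circle lies in the region of \eqref{508}. Hence, for small $\eta$ and large $C$,
\begin{equation} \label{509}
\left|\frac{S'}S-\frac{\Theta'}\Theta\right|=\left|\frac WF\right|\le e^{-\varepsilon\cM/2}<\varepsilon
\qquad\text{on }\mathcal C.
\end{equation}

Let $n$ be the number of zeros of $\Xi$ inside $\mathcal C$. Then $n\ge1$, since $|\alpha_0-z_1|=3\eta h$.
Each zero $\alpha$ contributes to $\Theta'/\Theta$ the residue $\nu$ at $\alpha+i\omega$
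and the residue $-\nu$ at $\alpha-i\omega$.
By the definition of $\mathcal E$, both points lie on the same side of $\mathcal C$ as $\alpha$. Therefore
\[
\frac1{2\pi i}\oint_{\mathcal C}\frac{\Theta'}\Theta\,dz=0, \qquad
\frac1{2\pi i}\oint_{\mathcal C}(z-z_1)\frac{\Theta'}\Theta\,dz=2in\theta.
\]
The radius of $\mathcal C$ is less than $1$.
By \eqref{509} and the first equality, the number of zeros of $S$ inside $\mathcal C$ is less than $1$, so there are none.
Thus $\oint_{\mathcal C}(z-z_1)(S'/S)\,dz=0$.
Now \eqref{509} and the second equality give $2n\theta<\varepsilon$, which contradicts $\theta\ge\varepsilon$.
\hfill$\Box$

\section{Proof of Theorems \ref{thm3} and \ref{thm4}} \label{sec6}

\subsection{Proof of Theorem \ref{thm3}}

Let $C_1$ and $C_2$ be the constants of Theorems \ref{thm1} and \ref{thm2} for $\varepsilon/8$.
Let $C$ be large in terms of $C_1$, $C_2$ and $\varepsilon$.

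(1) Define $T\ge0$ by $\ell(T)=\max\{\ell(0),Ck/\log k\}$.
The zeros with $|\gamma|<T$ lie on the critical line, and $\log\ell(T)\ge\frac12\log k\ge C_1$.
So Theorem \ref{thm1} applies, with $\Delta\le3C_1/\log k$ and hence $\Delta/\ell(T)\le3C_1/(Ck)$.
Zeros off the line have $\ell(\gamma)\ge\ell(T)$.
The minimum in \eqref{202} is therefore at least $k/(1+3C_1/C)$, and (1) follows.

(2) Suppose that a zero satisfies $b=2\beta-1\ge\max\{\ell(\gamma)/k,C/\log k\}$. In Theorem \ref{thm2} we then have
\[
\cL/b\le k+k^{C_2/C}\log k\le(1+\varepsilon/8)k,
\]
and in particular $C_2\omega\cL\le b$. Hence
\begin{equation} \label{601}
\tau\le\Bigl(1+\frac\varepsilon8\Bigr)\Bigl(\theta+2\mu+\frac\varepsilon8(1+\theta)\Bigr)k
<(1+\varepsilon)\bigl(\theta+\min\{\tfrac12,2\mu+\varepsilon\}\bigr)k.
\end{equation}
This proves (2), including the version under (X3).

(3) Since $\kappa\ge\ell_\ast$, the hypothesis implies $\kappa\ge e^C$ and $\ell_\ast/\kappa\ge C/\log\kappa$.
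So (1) applies with $k=\kappa$.
A zero attaining the minimum $\kappa$ has $2\beta-1=\ell(\gamma)/\kappa\ge C/\log\kappa$,
so \eqref{601} also holds with $k=\kappa$. \hfill$\Box$

\subsection{Necessity and sufficiency in Theorem \ref{thm4}}

By Lemma \ref{lem33}, \eqref{206} means that $\tau(\xi;\omega_n,\nu_n)>t_n$ for all $n$.
If all zeros lie on the critical line, then $T$ is arbitrary in \eqref{203}, so $\tau=\infty$ for every $(\omega,\nu)$.
Conversely, suppose that there is a zero off the line. By symmetry there is one with $\beta>1/2$.
Since $\omega_n\to0$, Theorem \ref{thm2} applies to it for all large $n$.
It shows that $\tau(\xi;\omega_n,\nu_n)/(1+\nu_n\omega_n)$ is bounded for those $n$.
So \eqref{206} fails if $R=\infty$. This proves (1).

\subsection{Optimality in Theorem \ref{thm4}}

Under the hypotheses of Theorem \ref{thm1} with $\varepsilon=1/2$, we have by \eqref{403}
\begin{equation} \label{602}
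\tau>\max\bigl\{\tfrac16\theta\ell(T),\ \tfrac1{13}\log\ell(T)\bigr\}\ge\tfrac1{26}(1+\theta)\log\ell(T).
\end{equation}
So \eqref{206} holds once $\log\ell(T)\ge\max\{C,26R\}$. This proves the first assertion of (2).

The completion of \eqref{207} is $\xi_\zeta\,g_X$, where
\begin{equation} \label{603}
g_X(s)=X^{s-1/2}(1-X^{\beta-s})(1-X^{1-\beta-s}).
\end{equation}
We have $g_X(\frac12-iz)=2\cos(z\log X)-2\cosh((\beta-\frac12)\log X)$ and
$2\Re(g_X'/g_X)(2+iu)=2\log X+O(1)$.
Hence $\xi_\zeta\,g_X\in\cX(1,A)$ with $q=X^2$ and an absolute constant $A$.
For large $X$ we may apply \eqref{602} with $T=0$, where the hypothesis on the zeros is empty. \hfill$\Box$

\section{Miscellaneous Remarks} \label{sec7}

The examples below are built from $\Xi_0(z)=\prod_{n\ge1}(1-z^2/x_n^2)$, where
$\int_0^{x_n}\log(2+x)\,dx=2\pi n$.
Partial summation in \eqref{301} shows that $\Xi_0$ defines a member of $\cX(1,A)$ with $q=1$ and an absolute $A$.
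Its zeros are real, so the corresponding factor of $\Theta$ is bounded by $1$ in $\C_+$.
\medskip

\noindent
(1) \emph{The number $1/2$ in \eqref{205} cannot be replaced by a number smaller than $1/4$.}
Fix $\theta>0$ and $h=\beta-\frac12\in(0,\frac12)$, and take $\Xi(z)=\Xi_0(z)g_X(\frac12-iz)$ with $g_X$ as in \eqref{603}.
Let $X\to\infty$ and $\omega\log X\to0$. Then $\ell_\ast\sim2\log X$ and $\kappa\sim h^{-1}\log X$,
so the hypotheses of Theorem \ref{thm3}(3) eventually hold.
With $Z=X^{iz}$, the factor of $\Theta$ that comes from $g_X$ is
\[
X^{-2\theta}\prod_\pm\left(\frac{1-X^{\pm h+\omega}Z}{1-X^{\pm h-\omega}Z}\right)^\nu
=X^{-2\theta}\sum_{j\ge0}c_jZ^j.
\]
The product is $O_\theta(1)$ for $|Z|\le X^{-h}/\log X$, so $c_j\ll_\theta(X^h\log X)^j$.
Let $J=\lceil2\theta/h\rceil$ and $2t=J\log X$.
The operator $\sV_Z$ is the truncated translation by $\log X$, so $\sV_Z^J=0$. Hence
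\[
\Vert\sK[t]\Vert\ll_{\theta,h}X^{-2\theta}(X^h\log X)^{J-1}\to0,
\]
and $\tau\ge(hJ/2-o(1))\kappa$.
If $h$ is close to $1/2$ and $\theta$ is slightly larger than a multiple of $h/2$,
then $hJ/2$ is close to $\theta+1/4$.
In particular, the formula $\tau\sim\theta\kappa$ is false for fixed $\theta$ in the class $\cX(1,A)$.
\medskip

\noindent
(2) \emph{The condition $\kappa=o(\ell_\ast\log\ell_\ast)$ in \eqref{104} cannot be relaxed.}
Fix any $c>2$. For a large integer $n$, put $r=\log n$ and
\[
\Xi(z)=\Xi_0(z)\,(1-\cos rz)^n\,(\cosh c-\cos rz).
\]
Each of the $n+1$ trigonometric factors contributes $2r+O(rn^{-3/2}e^{c})$ to $p(u+\frac32i)$.
So (X1) and (X2) hold for large $n$, with $\log q=2(n+1)r$ and an absolute $A$.
The non-real zeros are $(2\pi j\pm ic)/r$, so
\[
\kappa=\frac{r\ell_\ast}{2c}\sim\frac{\ell_\ast\log\ell_\ast}{2c}.
\]
The factor $(1-\cos rz)^n$ contributes $2nr^2y\,\Pi(rz)$ to $p(z)$, where
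$\Pi(\zeta)=2\sum_{j\in\Z}|\zeta-2\pi j|^{-2}$.
We have $\Pi\ge1/2$ on $\R$ and $\Pi(ic)=c^{-1}\coth(c/2)$, and $\Pi$ decreases strictly to $0$ in $\Im\zeta>0$.
Choose $M$ with $1/c<M<\min\{1/2,\Pi(ic)\}$.
The curve $\Gamma=\{z\in\C_+:\Pi(rz)=M\}$ is a periodic graph lying above all zeros,
and its Lipschitz constant does not depend on $n$.
If $n\to\infty$ and $\omega r\to0$, then \eqref{303} gives
\[
-\log|\Theta(z)|\ge(1-o(1))\,\theta Mr\ell_\ast y \qquad\text{on }\Gamma.
\]
For $\theta\ge1$, Lemma \ref{lem41} with $a=0$, $\Theta_0=0$ and $w=1$ yields $\tau\ge(cM-o(1))\theta\kappa$.
Since $cM>1$, the upper bound in \eqref{104} fails as $\theta\to\infty$.
\medskip

\noindent
(3) Some restriction on $\omega$ is necessary in Theorem \ref{thm2}, because zeros can cancel in $\Theta$.
For $\omega\le1/4$, the function $\Xi(z)=z(z^2+4\omega^2)\Xi_0(z)$ has a zero with $\beta=\frac12+2\omega$.
The polynomial contributes the inner factor $((z-3i\omega)/(z+3i\omega))^\nu$ to $\Theta$,
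so $\tau=\infty$ for this $\omega$ and every $\nu$.
\medskip

\noindent
(4) These examples, like \eqref{207}, lie outside $\mathcal S$.
They show what can be deduced from (X1) and (X2), and we claim no optimality inside $\mathcal S$ itself.
Two questions remain open in the class $\cX(d,A)$.
The first is the best constant in \eqref{205}, which lies between $1/4$ and $1/2$.
The second is the order of $\tau$ when $\kappa$ is much larger than $\ell_\ast\log\ell_\ast$.
Theorems \ref{thm1} and \ref{thm2} still apply there, but their bounds no longer match.

\end{document}
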